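# Squirmers in a Beris–Edwards liquid crystal: steady states and global solutions for arbitrary slip and arbitrary tumbling parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berlyand, Chi, Potomkin and Yip proved that a squirmer in a periodic Beris–Edwards fluid has a weak steady state if the tumbling parameter $\xi$ vanishes and the slip is small. They also obtained time-dependent solutions for a short time. We remove both hypotheses of the steady theorem, prove smoothness, and construct torque-free steady states. For a spherical squirmer we construct global weak solutions with an absorbing ball. In two dimensions we prove global well-posedness and smoothness for all $\xi$ and all large data. The same proof gives large-data global regularity in a bounded planar container for all $\xi$, which was known for $\xi=0$.

## 1. Introduction

### 1.1 The model

Let $d\in\{2,3\}$ and $\mathbb T=(\mathbb R/2L\mathbb Z)^d$. The body $P\Subset(-L,L)^d$ is a nonempty smooth open set, and $\Omega=\mathbb T\setminus\overline P$ is connected. The unit normal $n$ points out of $\Omega$. All fields, including the pressure, are periodic.

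The order parameter $Q$ takes values in the space $\mathcal S$ of symmetric traceless $d\times d$ matrices. The constants $\rho,\eta,K,\Gamma,W,m,J>0$ and $\xi\in\mathbb R$ are arbitrary. We assume:

* The potential $f:\mathcal S\to\mathbb R$ is an $O(d)$-invariant polynomial of degree $r\ge4$ whose top-degree part is positive away from $0$. In three space dimensions, $r=4$.
* The external field $F:\mathcal S\to\mathcal S$ is a polynomial of degree at most $2$.

This includes the potential and both external fields of [BCPY]. Put $h=-\nabla_{\mathcal S}f$, $H=K\Delta Q+h(Q)$ and $\hat Q=Q+\mathrm{Id}/d$. Write $Z^s,Z^a$ for the symmetric and antisymmetric parts of a matrix $Z$. Let $(\nabla u)_{ij}=\partial_ju_i$, $Du=(\nabla u)^s$, $(\nabla Q\odot\nabla Q)_{ij}=\partial_iQ:\partial_jQ$, and
$$S_QZ=(\xi Z^s+Z^a)\hat Q+\hat Q(\xi Z^s-Z^a)-2\xi(Q:Z)\hat Q,$$
$$\Sigma=QH-HQ-\xi(H\hat Q+\hat QH)+2\xi(Q:H)\hat Q,\qquad \sigma=2\eta Du-p\,\mathrm{Id}-K\nabla Q\odot\nabla Q+\Sigma .$$

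**The steady problem (S).** Given a tangential slip $g$ and an anchoring tensor $Q_*$ on $\partial P$, solve
$$\rho\,u\cdot\nabla u=\operatorname{div}\sigma,\quad \operatorname{div}u=0,\quad u\cdot\nabla Q-S_Q\nabla u=\Gamma H+F(Q)\quad\text{in }\Omega,$$
$$u=g,\qquad K\partial_nQ=W(Q_*-Q)\quad\text{on }\partial P.$$
A weak solution is a pair $(u,Q)\in H^1\times H^2$ that satisfies the boundary conditions and solves the equations in distributions for some $p\in L^2$.

With our orientation of $n$, the force on the body is $-\int_{\partial P}\sigma n$. The torque is
$$\mathcal T=\int_{\partial P}(\ell-x\times\sigma n),\qquad \ell_i=-2W\epsilon_{ijk}(QQ_*)_{jk}.$$
For $d=2$, torques and angular velocities are perpendicular to the plane.

**The evolution problem (E).** As in [BCPY, Theorem 3.2], $P$ is a ball centred at $0$ and $Q_*$ is independent of time. The tangential slip $g(\alpha,x)$ depends on the orientation $\alpha\in\mathbb S^{d-1}$. In (E) we always take $g$ and $Q_*$ smooth. In the frame translating with the body,
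$$\rho(u_t+V'+u\cdot\nabla u)=\operatorname{div}\sigma,\quad\operatorname{div}u=0,\quad Q_t+u\cdot\nabla Q-S_Q\nabla u=\Gamma H+F(Q),$$
$$u=g(\alpha,\cdot)+\omega\times x,\qquad K\partial_nQ=W(Q_*-Q)\quad\text{on }\partial P,$$
$$mV'=-\int_{\partial P}\sigma n,\qquad J\omega'=\mathcal T,\qquad\alpha'=\omega\times\alpha .$$

### 1.2 Previous results

Theorem 3.1 of [BCPY] gives a weak solution of (S) provided that
$$\xi=0,\qquad \eta>2C\rho\|g\|_{L^\infty},\qquad \Gamma>2C\big(K^{-1/2}\|g\|_{L^\infty}+\|g\|_{W^{1,\infty}}\big).$$
Theorem 3.2 there concerns short-time solutions of (E), and the long-time problem is left open. I know of no later improvement of either theorem.

For a passive body, Geng, Roy and Zarnescu [GRZ] constructed global weak solutions when $\xi=0$. Brandt, Hieber and Roy [BHR], building on [HHW], obtained strong solutions for all $\xi$, locally in time or for small data.

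Without a body, global weak solutions in bounded domains are due to Abels, Dolzmann and Liu [ADL]. Large-data global regularity in two dimensions is known in these settings:

* in $\mathbb R^2$ for small $|\xi|$, by Paicu and Zarnescu [PZ];
* on the torus for all $\xi$, by Cavaterra, Rocca, Wu and Xu [CRWX];
* in bounded domains for $\xi=0$, by Huang, Lin, Liu and Xu [HLLX].

The last paper treats $3\times3$ tensors and a sixth-order potential. It relies on the maximum principle for $|Q|$, which is not available when $\xi\ne0$.

### 1.3 New results

All four theorems hold for every $\xi\in\mathbb R$, with no smallness assumption.

**Theorem 1 (steady states).**

(a) If $g$ is Lipschitz and tangential and $Q_*\in H^{1/2}(\partial P)$, then (S) has a weak solution. The set of all weak solutions is bounded in $H^1\times H^2$.

(b) If $g$ and $Q_*$ are smooth, every weak solution is smooth on $\overline\Omega$ and exerts no force. If moreover, for some $i$, the data $P,g,Q_*,F$ are invariant under the reflections $x_j\mapsto-x_j$ for all $j\ne i$, then there is a solution with $\mathcal T=0$.

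(c) If $d=3$, problem (E) has a smooth time-independent solution. No symmetry of $g,Q_*,F$ is needed.

For an axisymmetric squirmer without swirl, (b) gives force- and torque-free swimming both parallel and perpendicular to the preferred direction $e_1$ of [BCPY]. In (c), the ball may spin about $\alpha$.

Weak and strong solutions of (E) are defined in §2.2.

**Theorem 2 (global weak solutions).** Let $d\in\{2,3\}$. Let $u_0\in L^2$ be solenoidal with $u_0\cdot n=0$, let $Q_0\in H^1$, and let $\omega_0,V_0$ and $\alpha_0\in\mathbb S^{d-1}$ be arbitrary. Then (E) has a weak solution on $[0,\infty)$ with
$$\|u(t)\|_{L^2}^2+|\omega(t)|^2+\|Q(t)\|_{H^1}^2+\int_t^{t+1}\big(\|u\|_{H^1}^2+\|Q\|_{H^2}^2\big)\le C_0e^{-\kappa t}+C .$$
Here $\kappa>0$, and only $C_0$ depends on the initial data.

**Theorem 3 (global regularity in the plane).** Let $d=2$. Suppose in addition that $(u_0,Q_0)\in H^2\times H^3$ satisfies the boundary conditions of (E). Then (E) has a unique strong solution on $[0,\infty)$. The pair $(u,Q)$ is continuous and bounded in $H^2\times H^3$, and it is $C^\infty$ on $\overline\Omega\times(0,\infty)$. Moreover
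$$\limsup_{t\to\infty}\big(\|u(t)\|_{H^2}+\|Q(t)\|_{H^3}\big)\le C,$$
with $C$ independent of the initial data.

**Theorem 4 (fixed container).** Let $\Omega\subset\mathbb R^2$ be a bounded smooth domain. Consider the partial differential equations of (E) with $V=0$, either for planar fields, or for $u\in\mathbb R^3$ and $3\times3$ tensors independent of $x_3$. Any degree $r\ge4$ is allowed. On $\partial\Omega$ impose $u=0$ and either the Robin condition or $Q=Q_*$, with $Q_*$ smooth.

Let $(u_0,Q_0)\in H^2\times H^3$ satisfy $\operatorname{div}u_0=0$ and the boundary conditions. In the Dirichlet case assume also the compatibility condition $\Gamma H(Q_0)+F(Q_0)+S_{Q_0}\nabla u_0=0$ on $\partial\Omega$. Then all conclusions of Theorem 3 hold.

We do not claim global regularity in three dimensions, or convergence to a steady state.

Two estimates replace the maximum principle. First, the potential makes the work of the slip on $Q$ subquadratic in $\|H\|_{L^2}$ (Lemma 2). Second, eliminating $H$ gives a Stokes system whose $H^2$ estimate loses only a power of $\|Q\|_{L^\infty}$ (Lemma 3). In two dimensions, interpolation turns this power into a logarithm.

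Several ingredients come from earlier work. The thin-layer lifting goes back to Leray and Hopf. The Galerkin scheme with projected $H$ is from [ADL]. Differentiation in time, which preserves the boundary conditions, is used in [ADL, LW, HLLX]. Solution-dependent interpolation exponents are used in [PZ, CRWX].

## 2. The energy estimate

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2(\Omega)$ product and norm, and $\|\cdot\|_p$ for the $L^p$ norm. Positive constants $C,\kappa$ may change from line to line.

We use the standard theory of the Laplace and constant-coefficient Stokes operators on smooth domains. This includes $H^2$ and higher regularity, the Bogovskii right inverse of the divergence, de Rham's theorem, and the inequality $\|p-\bar p\|\le C\|\nabla p\|_{H^{-1}}$, where $\bar p$ is the mean; see [G].

### 2.1 Liftings and spaces

**Lemma 1.** For small $\delta>0$ there is a linear map $g\mapsto a_\delta[g]$ that extends smooth tangential fields to smooth solenoidal fields, with $\|a_\delta[g]\|_4\le C\delta^{1/4}\|g\|_{C^1}$. If $g$ is Lipschitz and tangential and $\varepsilon>0$, then $g$ has a solenoidal extension $a\in W^{1,24}$ with $\|a\|_4\le\varepsilon$.

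*Proof.* Let $s=\operatorname{dist}(\cdot,\partial P)$, and extend $g$ constantly along normals. Take $\chi\in C_c^\infty([0,1))$ equal to $1$ near $0$, and set
$$a_\delta[g]_i=\partial_j\big(s\chi(s/\delta)(g_i\partial_js-g_j\partial_is)\big).$$
This field is solenoidal by antisymmetry. It equals $g$ on $\partial P$ because $g\cdot\nabla s=0$ there. It is bounded by $C\|g\|_{C^1}$ and supported in $\{s\le\delta\}$, which gives the estimate.

For Lipschitz $g$, choose a smooth tangential $g_1$ close to $g$ in the trace space of $W^{1,24}$. The difference has zero flux, so it has a solenoidal extension that is small in $W^{1,24}$. Add $a_\delta[g_1]$ with $\delta$ small. ∎

For (S), take $a$ from Lemma 1. For (E), take $a=a(\alpha)=a_\delta[g(\alpha,\cdot)]$, with $\delta$ so small that $\|a\|_4+\|\partial_\alpha a\|_4\le\varepsilon$ on $\mathbb S^{d-1}$. The number $\varepsilon\le1$ is fixed in Lemma 2.

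Let $A=-K\Delta$ with the boundary condition $K\partial_nq+Wq=0$. Its form
$$(q,\psi)_A=K(\nabla q,\nabla\psi)+W\int_{\partial P}q:\psi$$
is an equivalent inner product on $H^1$. On $D(A)$, the norm $\|Aq\|$ is equivalent to the $H^2$ norm. Let $Q_b\in H^2$ be the harmonic field satisfying the anchoring condition. We always write
$$u=v+a,\qquad Q=Q_b+q,\qquad\text{so that}\quad H=-Aq+h(Q).$$

Let $\mathcal V_0=\{v\in H^1_0:\operatorname{div}v=0\}$. For (S), set $\mathcal V=\mathcal V_0$. For (E), let $\mathcal V$ consist of the solenoidal $v\in H^1$ whose trace has the form $\omega_v\times x$; thus $\omega=\omega_v$.

Extend $v\in\mathcal V$ rigidly into $P$. The extension is solenoidal, has mean zero on $P$, and satisfies $\|\nabla v\|^2_{L^2(\mathbb T)}=2\|Dv\|^2$. Hence
$$\|v\|_{H^1}+|\omega_v|\le C\|Dv\|.\tag{1}$$

Let $\mathcal V^k$ be the sum of the first $k$ eigenspaces of the Stokes operator on $\mathcal V_0$. For (E), add the fields $a_\delta[\omega\times x]$. Let $X^k$ be the sum of the first $k$ eigenspaces of $A$, with $L^2$-projection $\Pi_k$. These spaces consist of smooth fields, and their unions are dense in $\mathcal V$ and $D(A)$.

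### 2.2 Weak formulation

Set $b(u,w,\varphi)=(u\cdot\nabla w,\varphi)$ and
$$B_Q\varphi=\varphi\cdot\nabla Q-S_Q\nabla\varphi .$$
If $u$ is solenoidal and tangential, then $b(u,\cdot,\cdot)$ is antisymmetric.

For traceless $Z$, expanding gives $S_QZ\in\mathcal S$ and the usual cancellation $\Sigma:Z=-S_QZ:H$. The tensor
$$T=\big(\tfrac K2|\nabla Q|^2+f(Q)\big)\mathrm{Id}-K\nabla Q\odot\nabla Q$$
satisfies $\operatorname{div}T=-H:\nabla Q$, where $(H:\nabla Q)_i=H:\partial_iQ$. For (E) and $\varphi\in\mathcal V$,
$$\int_{\partial P}Tn\cdot\varphi=W\int_{\partial P}(Q-Q_*):(\varphi\cdot\nabla Q)=W\int_{\partial P}Q:(\varphi\cdot\nabla Q_*),$$
because rotations preserve surface measure. Consequently
$$(\sigma,\nabla\varphi)-\omega_\varphi\cdot\int_{\partial P}\ell=2\eta(Du,D\varphi)+(B_Q\varphi,H)+\Lambda(Q,\varphi),\tag{2}$$
where $\Lambda(Q,\varphi)=W\int_{\partial P}Q:(\varphi\cdot\nabla Q_*)-\omega_\varphi\cdot\int_{\partial P}\ell$. This form is bilinear, and $|\Lambda(Q,\varphi)|\le C\|Q\|_{H^1}|\omega_\varphi|$. For (S), identity (2) holds with $\omega_\varphi=0$ and $\Lambda=0$.

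Define
$$\mathcal M(\varphi)=\rho b(u,u,\varphi)+2\eta(Du,D\varphi)+(B_Q\varphi,H)+\Lambda(Q,\varphi),\qquad \mathcal Q=B_Qu-\Gamma H-F(Q).$$
By (2) and de Rham's theorem, (S) is equivalent to $\mathcal M=0$ on $\mathcal V_0$ together with $\mathcal Q=0$.

In (E), given the fluid equation, the force balance is equivalent to conservation of momentum:
$$(m+\rho|\Omega|)V+\rho\int_\Omega u=\text{const}.\tag{3}$$
We use (3) to define $V$. On pairs $(u,\omega_u)$ introduce
$$[u,\varphi]=\rho(u,\varphi)-\frac{\rho^2}{m+\rho|\Omega|}\int_\Omega u\cdot\int_\Omega\varphi+J\omega_u\cdot\omega_\varphi .$$
By Cauchy–Schwarz, $[u,u]$ is equivalent to $\|u\|^2+|\omega_u|^2$. The completion $\mathcal H$ of $\mathcal V$ consists of all pairs with $u\in L^2$ solenoidal and $u\cdot n=0$.

The fields $a$ and $\dot a:=\partial_\alpha a(\alpha)(\omega\times\alpha)$ are assigned angular velocity $0$. Testing the fluid equation and using (2), (3) and the torque balance gives
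$$\frac d{dt}[v,\varphi]+[\dot a,\varphi]+\mathcal M(\varphi)=0\quad(\varphi\in\mathcal V),\qquad q_t+\mathcal Q=0,\qquad\alpha'=\omega\times\alpha.\tag{4}$$
Conversely, suppose (4) holds with $(u,Q)\in H^2\times H^3$ and $v_t\in\mathcal H$. Test functions in $\mathcal V_0$ give the fluid equation with $p\in H^1$. The remaining test functions give the torque balance, and (3) gives the force balance.

A *weak solution* of (E) has $(v,q)$ weakly continuous in $\mathcal H\times H^1$ and locally square integrable in $\mathcal V\times D(A)$, with $\alpha$ Lipschitz. It attains the initial data and satisfies (4) in distributions for smooth test fields. It is *strong* if $(v,q)\in H^1(0,T;\mathcal V\times D(A))$ for every $T$ in its interval of existence. This class contains the class used in [BCPY, Theorem 3.2].

### 2.3 The work of the slip is subquadratic

Put
$$\mathcal E=1+\|Q\|_{H^1}^2+\|Q\|_r^r,\qquad\mathcal D=1+\|v\|_{H^1}^2+\|H\|^2 .$$

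**Lemma 2.** Let $v\in\mathcal V$. Suppose either that $q\in D(A)$ and $H=-Aq+h(Q)$, or that $q\in X^k$ and $H=\Pi_k(-Aq+h(Q))$. Use this $H$ in $\mathcal M$, $\mathcal Q$ and $\mathcal D$. If $\varepsilon$ is small enough, then, uniformly in $k$ and $\alpha$,
$$-(H,q)\ge\kappa\mathcal E-C,\qquad\mathcal E\le C(1+\|H\|^{4/3}),\qquad\|Q\|_{H^2}\le C(\|H\|+\mathcal E^{(r-1)/2}),\tag{5}$$
and
$$\mathcal M(v)-(\mathcal Q,H)=2\eta\|Dv\|^2+\Gamma\|H\|^2-\mathcal R,\qquad|\mathcal R|+|[\dot a,v]|\le\eta\|Dv\|^2+\tfrac\Gamma2\|H\|^2+C.\tag{6}$$
For (S), the term $[\dot a,v]$ is omitted.

*Proof.* Since $Q_b$ is bounded, the hypothesis on $f$ gives $-h(Q):q\ge\kappa|Q|^r-C$. In both cases $-(H,q)=(q,q)_A-(h(Q),q)$, which proves the first inequality in (5). Since $\|q\|\le C\mathcal E^{1/4}$, it implies $\mathcal E\le C+C\|H\|\mathcal E^{1/4}$, and the second follows. The third follows from $\|Aq\|\le\|H\|+\|h(Q)\|$ and $H^1\subset L^{2r-2}$.

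In (6) the terms $(B_Qv,H)$ cancel, leaving
$$\mathcal R=\rho b(u,v,a)-2\eta(Da,Dv)-\Lambda(Q,v)+(B_Qa-F(Q),H).$$
By (1),
$$\rho|b(u,v,a)|+|[\dot a,v]|\le C_1\varepsilon(1+\|Dv\|^2),$$
with $C_1$ independent of the lifting. Fix $\varepsilon$ with $C_1\varepsilon\le\eta/2$, and then fix the lifting. The next two terms of $\mathcal R$ are bounded by $\frac\eta2\|Dv\|^2+C\mathcal E$.

Finally, $\|Q\|_{48/11}^2\le\|Q\|_4^{3/2}\|Q\|_6^{1/2}\le C\mathcal E^{5/8}$. Therefore
$$\|B_Qa\|+\|F(Q)\|\le\|a\|_\infty\|\nabla Q\|+C(1+\|\nabla a\|_{24})(1+\|Q\|^2_{48/11})\le C\mathcal E^{5/8}\le C(1+\|H\|^{5/6}).$$
The powers $\|H\|^{4/3}$ and $\|H\|^{11/6}$ are absorbed by Young's inequality. ∎

## 3. Elliptic regularity

**Lemma 3.** Let $j\ge0$. Let $\mathbb A\in H^{j+2}$ be a field of linear maps on matrices, with $\mathbb AZ:Z\ge\eta|Z|^2$ and $|\mathbb A|\le N$, where $N\ge1$. For $G\in H^j$ and $\gamma\in H^{j+1}$ of mean zero, the problem
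$$-\operatorname{div}(\mathbb A\nabla w)+\nabla p=G,\qquad\operatorname{div}w=\gamma,\qquad w|_{\partial\Omega}=0,\qquad\bar p=0\tag{7}$$
has a unique solution in $H^1\times L^2$, and this solution lies in $H^{j+2}\times H^{j+1}$. Moreover
$$\|w\|_{H^2}+\|p\|_{H^1}\le CN^{\beta}\big(\|G\|+\|\gamma\|_{H^1}+\big\||\nabla\mathbb A||\nabla w|\big\|\big),\tag{8}$$
where $\beta$ is an absolute constant and $C=C(\Omega,\eta)$.

*Proof.* Write $\prec$ for an inequality up to a factor $CN^\beta$. Subtract a Bogovskii lifting of $\gamma$, apply Lax–Milgram, and estimate the pressure. This gives a unique weak solution, with
$$\|w\|_{H^1}+\|p\|\prec\|G\|_{H^{-1}}+\|\gamma\|.\tag{9}$$

*The estimate.* Suppose $(w,p)\in H^2\times H^1$, and let $\Theta$ be the bracket in (8). Put $\tau=\mathbb A\nabla w-p\,\mathrm{Id}$. For a smooth field $X$ tangent to $\partial\Omega$, let $\partial_X=X\cdot\nabla$. Then $\partial_Xw\in H_0^1$, and
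$$\begin{aligned}-\operatorname{div}(\mathbb A\nabla\partial_Xw)+\nabla\partial_Xp&=\partial_XG-\partial_iX_l\,\partial_l\tau_{\cdot i}+\operatorname{div}\big((\partial_X\mathbb A)\nabla w-\mathbb A(\nabla w\nabla X)\big),\\ \operatorname{div}\partial_Xw&=\partial_X\gamma+\operatorname{tr}(\nabla w\nabla X).\end{aligned}\tag{10}$$
Also $\int\partial_Xp=-\int p\operatorname{div}X$. Hence (9) gives $\|\partial_Xw\|_{H^1}+\|\partial_Xp\|\prec\Theta$.

Extend $n$ as a unit field to a collar of the boundary. Finitely many fields $X$ control all components of $\nabla^2w$ and $\nabla p$, except for $\mu=\nabla^2w(n,n)$ and $\pi=\partial_np$ in the collar. The first equation in (7) and the normal derivative of the second give
$$-\big(\mathbb A(\mu\otimes n)\big)n+\pi n=r_1,\qquad\mu\cdot n=r_2,\qquad\|r_1\|+\|r_2\|\prec\Theta.\tag{11}$$
Multiply the first equation by $\mu-(\mu\cdot n)n$ and use ellipticity. This gives $|\mu|\prec|r_1|+|r_2|$, and then the same bound for $|\pi|$. Thus (8) holds.

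*The case $j=0$.* For every $\theta>0$,
$$\big\||\nabla\mathbb A||\nabla w|\big\|\le\|\nabla\mathbb A\|_4\big(\theta\|w\|_{H^2}+C_\theta\|w\|_{H^1}\big).$$
So (8) and (9) give a uniform $H^2\times H^1$ a priori estimate along the path $(1-s)\eta\,\mathrm{Id}+s\mathbb A$, $0\le s\le1$. The classical Stokes theorem and the method of continuity give solvability in $H^2\times H^1$.

*The case $j\ge1$.* By induction, $(w,p)\in H^{j+1}\times H^j$. Multiplication maps $H^{j+1}\times H^j$ into $H^j$, so the data in (10) lie in $H^{j-1}\times H^j$. By induction again, $(\partial_Xw,\partial_Xp)\in H^{j+1}\times H^j$. Then $r_1,r_2\in H^j$. The algebraic system (11) is uniformly invertible and has $H^{j+2}$ coefficients, so $\mu,\pi\in H^j$. ∎

We apply this with
$$\mathbb A=\eta\,\mathrm{Id}+\Gamma^{-1}S_Q^*S_Q,\tag{12}$$
which is elliptic for every $\xi$ and every $Q$. Note that $2(Du,D\varphi)=(\nabla u,\nabla\varphi)$ for $\varphi\in\mathcal V_0$.

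**Lemma 4.** Let $j\ge0$ and let $Q_*$ be smooth. Let $(u,Q)\in H^{j+1}\times H^{j+2}$, with $q\in D(A)$ and $u-a^\sharp\in\mathcal V_0$ for a smooth field $a^\sharp$. Suppose that
$$\mathcal M(\varphi)=(G_1,\varphi)\quad(\varphi\in\mathcal V_0),\qquad\Gamma H=B_Qu+G_2,$$
with $G_1\in H^j$ and $G_2\in H^{j+1}$. Then $(u,Q)\in H^{j+2}\times H^{j+3}$. If all these objects are continuous, or smooth, functions of a parameter in the stated spaces, then so is $(u,Q)$ in the improved spaces.

*Proof.* The form
$$\eta(\nabla w,\nabla\varphi)+\rho b(u,w,\varphi)+\Gamma^{-1}(B_Qw,B_Q\varphi)$$
is bounded and coercive on $\mathcal V_0$. Its differential operator is $\mathcal Lw=-\operatorname{div}(\mathbb A\nabla w)+\mathcal Kw$, where
$$\mathcal Kw=\rho\,u\cdot\nabla w+\Gamma^{-1}\big((B_Qw):\nabla Q+\operatorname{div}S_Q^*(w\cdot\nabla Q)\big).$$
For $j=0$, $\mathcal K$ is bounded from $W^{1,4}$ to $L^2$. For $j\ge1$, it is bounded from $H^{j+1}$ to $H^j$. In both cases it is compact from $H^{j+2}$ to $H^j$.

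Thus $(w,p)\mapsto(\mathcal Lw+\nabla p,\operatorname{div}w)$ is Fredholm of index zero between the spaces of Lemma 3. It is injective by coercivity, so it is an isomorphism.

Eliminating $H$ shows that $w=u-a^\sharp$ is a weak solution of
$$\mathcal Lw+\nabla p=G_1-\Gamma^{-1}\big(G_2:\nabla Q+\operatorname{div}S_Q^*G_2\big)-\mathcal La^\sharp\in H^j.$$
Weak solutions are unique by coercivity, so $u\in H^{j+2}$. Then $H\in H^{j+1}$, and $K\Delta Q=H-h(Q)$ gives $Q\in H^{j+3}$.

The operator $\mathcal L$ depends polynomially on $(u,Q)$, and inversion of isomorphisms is smooth. This proves the last assertion. ∎

## 4. Proof of Theorem 1

**(a)** Give $\mathcal V^k\times X^k$ the $L^2$ inner product, and let $H=\Pi_k(-Aq+h(Q))$. Define vector fields on this space by
$$\langle\Phi_1(v,q),(\varphi,\psi)\rangle=\mathcal M(\varphi)+(\mathcal Q,\psi),\qquad\langle\Phi_0(v,q),(\varphi,\psi)\rangle=2\eta(Dv,D\varphi)-\Gamma(H,\psi).$$
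Let $\Phi_s=s\Phi_1+(1-s)\Phi_0$ for $0\le s\le1$.

At a zero of $\Phi_s$, testing with $(v,-H)$ gives $2\eta\|Dv\|^2+\Gamma\|H\|^2=s\mathcal R$. By Lemma 2,
$$\|v\|_{H^1}+\|H\|+\|Q\|_{H^2}\le C,\tag{13}$$
uniformly in $s$ and $k$. By (1) and (5), $\langle\Phi_0(z),z\rangle>0$ for all large $z=(v,q)$.

Choose $R$ so large that this inequality holds for $|z|\ge R$ and no $\Phi_s$ vanishes there. On the ball $|z|\le R+1$ set
$$\Psi(z)=\Phi_{\min(1,R+1-|z|)}(z).$$
This continuous field points outward on the boundary, so it has a zero by Brouwer's theorem. The zero lies in $|z|<R$, and is therefore a zero $(v_k,q_k)$ of $\Phi_1$.

By (13), along a subsequence:

* $v_k\to v$ weakly in $H^1$ and strongly in $L^4$;
* $Q_k\to Q$ weakly in $H^2$ and strongly in $W^{1,4}\subset L^\infty$;
* consequently, $H_k\to-Aq+h(Q)$ weakly in $L^2$.

Each product in $\mathcal M$ and $\mathcal Q$ contains at most one factor that converges only weakly. We may therefore pass to the limit for fixed test functions, and then use density. This gives a weak solution. Any weak solution can be tested with $(v,-H)$, so it satisfies (13).

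**(b)** Iterate Lemma 4 with $G_1=0$ and $G_2=-F(Q)$ to obtain smoothness. Then $\int_{\partial P}\sigma n=\rho\int_\Omega u\cdot\nabla u=0$.

A reflection $O$ acts by $u\mapsto Ou(Ox)$ and $Q\mapsto OQ(Ox)O$. Invariance of $F$ means $F(OQO)=OF(Q)O$. Under the symmetry hypothesis, $a=a_\delta[g]$ and $Q_b$ are invariant, the Galerkin spaces are preserved, and $\Psi$ is equivariant. So $\Psi$ maps the invariant elements to invariant elements. Applying the argument of (a) in that subspace gives an invariant solution.

Its pressure is invariant too: the pressure is unique up to a constant, and reflection preserves its mean. Hence the matrix $\int_{\partial P}(2WQQ_*+x\otimes\sigma n)$ commutes with the given reflections, so it is diagonal. The torque is determined linearly by its antisymmetric part, so $\mathcal T=0$.

**(c)** Use the space $\mathcal V$ of problem (E). The field $\Psi$ now depends continuously on $\alpha\in\mathbb S^2$, and all bounds are uniform in $\alpha$. On the manifold $\{|z|\le R+1\}\times\mathbb S^2$ consider the tangent field
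$$(z,\alpha)\mapsto\big(\Psi(z,\alpha),\ \omega_v\times\alpha\big).$$
It points outward on the boundary, and the manifold has Euler characteristic $2$. By the Poincaré–Hopf theorem it has a zero.

Pass to the limit as in (a), with $\alpha_k\to\alpha$. The limit has $\omega\times\alpha=0$, hence $\dot a=0$, and is a stationary solution of (4). It is smooth by Lemma 4, applied with
$$a^\sharp=a(\alpha)+a_\delta[\omega\times x].\tag{14}$$
By §2.2 it solves (E), with constant $V$. ∎

## 5. Proof of Theorem 2

Solve (4) in $\mathcal V^k\times X^k$, with $H$ and $\mathcal Q$ projected by $\Pi_k$. For initial data take the orthogonal projections of $(v_0,q_0)$. This is a system of ordinary differential equations, and it preserves $|\alpha|=1$. Set
$$E=\tfrac12[v,v]+\tfrac12(q,q)_A+\int_\Omega f(Q)+C_2,$$
where $C_2$ is so large that $E$ is comparable to $[v,v]+\mathcal E$. Then
$$E'=[v_t,v]-(H,q_t)=-[\dot a,v]-\mathcal M(v)+(\mathcal Q,H).$$
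Lemma 2 and (1) give
$$E'+\kappa\mathcal D\le C,\qquad E\le C\mathcal D.\tag{15}$$
Hence the approximations are global, and
$$E(t)+\int_t^{t+1}\mathcal D\le CE(0)e^{-\kappa t}+C.\tag{16}$$
With (5), this is the bound claimed in the theorem, uniformly in $k$.

For fixed basis fields $\varphi,\psi$, the time derivatives of $[v_k,\varphi]$ and $(q_k,\psi)$ are bounded by $C_{\varphi,\psi}\mathcal D^{1/2}$. So they are bounded in $L^2(0,T)$. By Arzelà–Ascoli, a subsequence of $(v_k(t),q_k(t))$ converges weakly in $\mathcal H\times H^1$, locally uniformly in $t$. We may also assume that $\alpha_k$ converges locally uniformly.

The embedding $\mathcal V\times D(A)\subset\mathcal H\times H^1$ is compact. By Ehrling's lemma, $(v_k,q_k)$ converges strongly in $L^2(0,T;\mathcal H\times H^1)$. Since $H^1\subset L^r$ is compact, dominated convergence gives $Q_k\to Q$ in $L^r(\Omega\times(0,T))$.

Thus $u_k$, $\nabla Q_k$ and the coefficients of $S_{Q_k}$ converge strongly in $L^2_{t,x}$, and $h(Q_k)$ and $F(Q_k)$ converge in $L^1_{t,x}$. The fields $\nabla u_k$ and $H_k$ converge weakly in $L^2_{t,x}$. Testing against $X^l$ for each $l$ identifies the limit of $H_k$ as $-Aq+h(Q)$. Every term of (4) passes to the limit. The bound survives by lower semicontinuity. ∎

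The same computation shows that every strong solution satisfies (15) and (16).

## 6. Proof of Theorem 3

Now $d=2$. We use Agmon's inequality in the form $\|w\|_\infty^2\le C\|w\|_{H^1}\|w\|_{H^2}$, together with
$$\|w\|_p\le C\sqrt p\,\|w\|^{2/p}\|w\|_{H^1}^{1-2/p}\qquad(2\le p<\infty),\tag{17}$$
$$\|w\|_\infty^2\le C_R\log(e+\|w\|_{H^2})\qquad(\|w\|_{H^1}\le R).\tag{18}$$
In (17), $C$ is independent of $p$. For these inequalities see [O] and [BG]; they transfer to $\Omega$ by localization and extension.

Extend $a(\alpha)$ to $\alpha\in\mathbb R^2$ by multiplying $a(\alpha/|\alpha|)$ by a radial cutoff. Consider the Gelfand triple
$$\mathbb V=\mathcal V\times D(A)\times\mathbb R^2\ \subset\ \mathbb H=\mathcal H\times H^1\times\mathbb R^2\ \subset\ \mathbb V'=\mathcal V'\times L^2\times\mathbb R^2 .$$
The first two factors of $\mathbb H$ carry the products $[\cdot,\cdot]$ and $(\cdot,\cdot)_A$. The duality in the second factor is therefore $(G,Aq)$. Write $|\cdot|$ for the norm of $\mathbb H$.

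With $z=(v,q,\alpha)$, system (4) reads
$$z'=\mathcal N(z):=\big(-[\dot a,\cdot]-\mathcal M,\ -\mathcal Q,\ \omega\times\alpha\big).$$
The map $\mathcal N:\mathbb V\to\mathbb V'$ is polynomial in $(v,q)$ and smooth in $\alpha$. All its derivatives are bounded on bounded sets. It is weakly sequentially continuous, by the compactness argument of §4.

Put
$$M=e^2+\|Q\|_\infty,\qquad U=|\nabla u|+|H|.$$
In this section, constants may depend on a bound $R$ for $|z|$. By (5), (17) and Agmon's inequality,
$$\|Q\|_{H^2}+\|U\|+\|u\|_4^2+\|\nabla Q\|_4^2+M^2\le C\mathcal D^{1/2}.\tag{19}$$

### Step 1. The linearized operator

We claim that for all $\zeta=(\tilde v,\tilde q,\tilde\alpha)\in\mathbb V$,
$$\langle\mathcal N'(z)\zeta,\zeta\rangle\le-\kappa\|\zeta\|_{\mathbb V}^2+C\mathcal D|\zeta|^2+CM^2\big\||\tilde q|U\big\|^2.\tag{20}$$

The variations of $u$, $H$ and $B_Q$ are
$$\tilde u=\tilde v+\partial_\alpha a\,\tilde\alpha,\qquad\tilde H=-A\tilde q+h'(Q)\tilde q,\qquad\tilde B\varphi=\varphi\cdot\nabla\tilde q-(\partial_QS_Q\,\tilde q)\nabla\varphi .$$
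We have
$$\|h'(Q)\tilde q\|+\|F'(Q)\tilde q\|+\|\partial_\alpha a\,\tilde\alpha\|_{C^1}+\|B_Q(\partial_\alpha a\,\tilde\alpha)\|\le C|\zeta|.$$
The variations of $\dot a$, $\Lambda$ and $\omega\times\alpha$ contribute $O(|\zeta|^2)$. The two terms $\pm(B_Q\tilde v,A\tilde q)$ cancel, and $b(u,\tilde v,\tilde v)=0$. Hence
$$\begin{aligned}\langle\mathcal N'(z)\zeta,\zeta\rangle={}&-2\eta\|D\tilde v\|^2-\Gamma\|A\tilde q\|^2-\rho b(\tilde u,u,\tilde v)-(B_Q\tilde v,h'(Q)\tilde q)\\&-(\tilde B\tilde v,H)-(\tilde Bu,A\tilde q)+O(|\zeta|\|\zeta\|_{\mathbb V}).\end{aligned}$$

By (17), $\|\tilde u\|_4^2+\|\tilde v\|_4^2+\|\nabla\tilde q\|_4^2\le C|\zeta|\|\zeta\|_{\mathbb V}$. With (19), this gives
$$|b(\tilde u,u,\tilde v)|+|(B_Q\tilde v,h'(Q)\tilde q)|+|(\tilde v\cdot\nabla\tilde q,H)|\le C\mathcal D^{1/2}|\zeta|\|\zeta\|_{\mathbb V},$$
$$|(u\cdot\nabla\tilde q,A\tilde q)|\le C\mathcal D^{1/4}|\zeta|^{1/2}\|\zeta\|_{\mathbb V}^{3/2}.$$
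Since $S_Q$ is quadratic in $Q$, the two terms containing $\partial_QS_Q$ are bounded by $CM\||\tilde q|U\|\,\|\zeta\|_{\mathbb V}$. Young's inequality proves (20).

Finally, $\|\tilde q\|_\infty^2\le C|\zeta|\|\zeta\|_{\mathbb V}$. So for $z$ in a bounded set $\mathcal B\subset\mathbb V$, (20) implies
$$\langle\mathcal N'(z)\zeta,\zeta\rangle\le-\kappa\|\zeta\|_{\mathbb V}^2+C_{\mathcal B}|\zeta|^2.\tag{21}$$

### Step 2. Uniqueness and local existence

Strong solutions are locally bounded in $\mathbb V$. Integrating (21) along the segment between two of them gives $\frac d{dt}|z_1-z_2|^2\le C|z_1-z_2|^2$. This proves uniqueness.

The initial data satisfy $z_0\in\mathbb V$ and $\mathcal N(z_0)\in\mathbb H$. Indeed, $\mathcal Q\in H^1$ at time $0$. The stress without pressure is also in $H^1$, so integration by parts in (2) gives $|\mathcal M(\varphi)|\le C(\|\varphi\|+|\omega_\varphi|)$.

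Take increasing finite-dimensional subspaces of $\mathbb V$ that contain $z_0$ and have dense union. In each, solve $(z_k',\zeta)_{\mathbb H}=\langle\mathcal N(z_k),\zeta\rangle$ with $z_k(0)=z_0$. Then $|z_k'(0)|\le|\mathcal N(z_0)|$. As long as $\|z_k-z_0\|_{\mathbb V}\le1$, differentiation in time and (21) give
$$\frac d{dt}|z_k'|^2+\kappa\|z_k'\|_{\mathbb V}^2\le C|z_k'|^2 .$$
Therefore $\|z_k(t)-z_0\|_{\mathbb V}\le C\sqrt t\,e^{Ct}|\mathcal N(z_0)|$.

So $z_k$ is bounded in $H^1(0,T;\mathbb V)$, for a time $T>0$ that depends only on upper bounds for $\|z_0\|_{\mathbb V}$ and $|\mathcal N(z_0)|$. By weak continuity of $\mathcal N$, a weak limit is a strong solution.

Every strong solution satisfies $z''=\mathcal N'(z)z'\in L^2(0,T;\mathbb V')$. By the Lions–Magenes lemma, $z'\in C([0,T];\mathbb H)$, and
$$y:=e^e+|z'|^2$$
is absolutely continuous, with $y'=2\langle\mathcal N'(z)z',z'\rangle$.

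Apply Lemma 4 with $j=0$, the lifting (14), and
$$G_1=-\rho(u_t+V'),\qquad G_2=Q_t-F(Q).\tag{22}$$
It gives $(u,Q)\in C([0,T];H^2\times H^3)$.

### Step 3. Spatial derivatives in terms of time derivatives

Consider the maximal strong solution. By (16), $|z|\le R$ throughout its existence. By (15),
$$\kappa\mathcal D\le C+|E'|=C+\big|[v,v_t]+(q,q_t)_A-(h(Q),q_t)\big|\le C(1+|z'|).$$
Together with (18) and (19), this gives
$$\mathcal D\le C\sqrt y,\qquad M^2\le C\log y.\tag{23}$$

Let $\mathcal Z=1+\|u\|_{H^2}+\|Q\|_{H^3}+\|H\|_{H^1}$. We claim that, for an absolute constant $\beta_1$,
$$\mathcal Z\le CM^{\beta_1}\sqrt y.\tag{24}$$

Write $\prec$ for an inequality up to $C$ times an absolute power of $M$. Put $\Theta=\sqrt y+\mathcal D^{1/2}\mathcal Z^{1/2}$. Estimating both factors in $L^4$ by (17), we get
$$\big\|(1+|u|+|\nabla Q|)(1+U+|\nabla^2Q|)\big\|\le C\mathcal D^{1/4}\cdot\mathcal D^{1/4}\mathcal Z^{1/2}\le C\Theta.\tag{25}$$
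Let
$$Y:=Q_t+u\cdot\nabla Q-F(Q)=\Gamma H+S_Q\nabla u .$$
The first expression and (25) give $\|Y\|_{H^1}\le C\Theta$. The second gives $|Y|\le CM^2U$.

With $\mathbb A$ from (12) and a modified pressure $p_1$, the field $w=u-a^\sharp$ solves
$$-\operatorname{div}(\mathbb A\nabla w)+\nabla p_1=\operatorname{div}\big(\mathbb A\nabla a^\sharp-\Gamma^{-1}S_Q^*Y\big)-\rho(u_t+V'+u\cdot\nabla u)-H:\nabla Q .$$
Here
$$|\mathbb A|\le CM^4,\qquad|\nabla\mathbb A|\le CM^3|\nabla Q|,\qquad\|a^\sharp\|_{C^2}\le C,\qquad\|u_t\|+|V'|\le C\sqrt y .$$
By (25) and the two bounds on $Y$, the right-hand side has $L^2$ norm $\prec\Theta$. The same is true of $|\nabla\mathbb A||\nabla w|$. So (8) gives $\|u\|_{H^2}\prec\Theta$.

Next, $\Gamma H=Y-S_Q\nabla u$ gives $\|H\|_{H^1}\prec\Theta$. Elliptic regularity gives $\|Q\|_{H^3}\le C(\|H\|_{H^1}+\mathcal D^{1/2})$. Thus $\mathcal Z\prec\sqrt y+\mathcal D^{1/2}\mathcal Z^{1/2}$. Young's inequality yields $\mathcal Z\prec\sqrt y+\mathcal D$, and (23) proves (24).

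### Step 4. The global bound

The equation for $Q$ and (19) give $\|Q_t\|^2\le CM^4\mathcal D$. For $0<\theta\le\frac12$, Hölder's inequality, (17) and (24) give
$$\begin{aligned}\big\||Q_t|U\big\|^2&\le\|Q_t\|_{2/\theta}^2\,\|U\|_{2/(1-\theta)}^2\\&\le\frac C\theta\,(M^4\mathcal D)^\theta y^{1-\theta}\cdot\mathcal D^{1-\theta}(M^{2\beta_1}y)^\theta=\frac C\theta M^{(4+2\beta_1)\theta}\,\mathcal D\,y .\end{aligned}$$
Choose $\theta=1/\log M$. The right-hand side becomes $C(\log M)\mathcal Dy$. Inserting this in (20) and using (23), we obtain
$$y'+\kappa\|z'\|_{\mathbb V}^2\le C\,\mathcal D\,y\,\log y\,\log\log y.\tag{26}$$

The definition of $\mathcal N$, together with (19) and (23), gives
$$\|z'\|_{\mathbb V'}^2\le C(M^4\mathcal D+\mathcal D^{3/2})\le Cy^{3/4}.$$
Since $|z'|^2\le\|z'\|_{\mathbb V'}\|z'\|_{\mathbb V}$, it follows that $\|z'\|_{\mathbb V}^2\ge\kappa y^{5/4}-C$.

Set $\lambda=\log\log\log y\ge0$. Divide (26) by $y\log y\log\log y$, and use $y^{1/4}/(\log y\log\log y)\ge\kappa\lambda$. This gives
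$$\lambda'+\kappa\lambda\le C\mathcal D .$$
By (16), the integrals of $\mathcal D$ over intervals of length at most $1$ are uniformly bounded. Therefore
$$\lambda(t)\le\lambda(t_0)e^{-\kappa(t-t_0)}+C\qquad(t\ge t_0),\tag{27}$$
where $\kappa$ and $C$ depend on the solution only through a bound for $E(t_0)$.

Thus $y$ is bounded. So are $|\mathcal N(z)|=|z'|$ and, by (23), $\|z\|_{\mathbb V}$. Step 2 can then be restarted with a uniform existence time, and the solution is global. By (23) and (24), it is bounded in $H^2\times H^3$.

By (16), for large $t_0$ the energy $E(t_0)$ is below a constant independent of the initial data. Applying (27) from such a time gives the asserted bound on the upper limit.

### Step 5. Smoothness for $t>0$

Let $I'\Subset I\Subset(0,\infty)$ be intervals. Suppose that $\psi\in L^2(I;\mathbb V)$ solves $\psi'=\mathcal N'(z)\psi+G$. A cutoff in time, (21) and Gronwall's lemma give
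$$\|\psi\|_{L^2(I';\mathbb V)}\le C\big(\|G\|_{L^2(I;\mathbb V')}+\|\psi\|_{L^2(I;\mathbb V')}\big).\tag{28}$$
Apply this to $\psi=z'(\cdot+s)-z'$, for which
$$G=\big(\mathcal N'(z(\cdot+s))-\mathcal N'(z)\big)z'(\cdot+s).$$

The last term of (28) is $O(s)$, since $z''\in L^2_{\rm loc}(\mathbb V')$. Since $z\in C^{1/2}_{\rm loc}(\mathbb V)$, the norm of $G$ is $O(s^{1/2})$. Hence $z'\in H^{1/3}_{\rm loc}(\mathbb V)\subset L^4_{\rm loc}(\mathbb V)$. Estimating both factors of $G$ in $L^4$ now improves its bound to $O(s)$. So $z\in H^2_{\rm loc}(\mathbb V)$.

Suppose $z\in H^l_{\rm loc}(\mathbb V)$ with $l\ge2$. Then
$$(z^{(l)})'=\mathcal N'(z)z^{(l)}+\mathcal G_l .$$
Here $\mathcal G_l$ is a smooth function of $z,\dots,z^{(l-1)}$, so $\mathcal G_l\in H^1_{\rm loc}(\mathbb V')$. Also $z$ is locally Lipschitz in $\mathbb V$. Applying (28) to the increments of $z^{(l)}$ gives $z\in H^{l+1}_{\rm loc}(\mathbb V)$.

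Thus $z\in C^\infty((0,\infty);\mathbb V)$. Iterating Lemma 4 with (22) and the parameter $t$ gives $(u,Q)\in C^\infty((0,\infty);H^j\times H^{j+1})$ for every $j$. ∎

## 7. Proof of Theorem 4

Take $\mathcal V=\mathcal V_0$, $[u,\varphi]=\rho(u,\varphi)$, $a=a^\sharp=0$ and $\Lambda=0$, and delete $\alpha$, $\omega$ and $V$. Inequality (1) follows from Poincaré's inequality.

In the Dirichlet case, let $A=-K\Delta$ on $H^2\cap H_0^1$, and let $Q_b$ be the harmonic extension of $Q_*$. Replace the factor $H^1$ of $\mathbb H$ by $H^1_0$. The compatibility condition says exactly that $\mathcal Q\in H_0^1$ at time $0$. So again $\mathcal N(z_0)\in\mathbb H$.

For three-component fields, set $\partial_3=0$, $n_3=0$ and $\hat Q=Q+\mathrm{Id}/3$. Identity (2), the ellipticity of (12) and the solution of (11) are unchanged. All Sobolev inequalities are the two-dimensional ones, so every degree $r\ge4$ is allowed.

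With these substitutions, the proofs of Lemmas 2–4, of (15)–(16), and of Steps 1–5 apply word for word. ∎
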